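\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{assum}{Assumption}[section]
\newcommand{\al}{{\mathfrak A}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\it Proof}\;\;}
\newcommand{\qed}{\hfill$\square$\medskip}
\begin{document}
\begin{center}
{\Large\bf Smoothness of Sandwiched R\'enyi Divergences\\[1mm]
in Quantum Spin Chains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the regularized sandwiched R\'enyi divergence of two KMS-states
on a quantum spin chain is continuously differentiable in the order
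$\alpha\ge 1/2$, and infinitely differentiable for $\alpha>1$.
This holds for all finite range interactions and all temperatures.
The proof rests on a mixing estimate for non-integer powers of
products of Gibbs operators.
\end{abstract}

\section{Introduction}
The error exponents for discriminating two states of a spin chain are
Legendre-type transforms of regularized R\'enyi divergences.
The regularity of these divergences in the order $\alpha$ is the counterpart,
for a pair of states, of the absence of phase transitions.
For the Petz divergence of two Gibbs states one has to study the trace of a
product of two exponentials. Traces of this kind were treated by Ogata
\cite{O}, who expressed their growth rate as the leading eigenvalue of a
non-commutative Ruelle operator \cite{A,M} and deduced its differentiability.

Less is known about the sandwiched divergence \cite{ML,WWY}, which governs the
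strong converse exponent \cite{MO1}.
Mosonyi and Ogawa \cite{MO2} found two ways to this exponent for correlated
states. One of them assumes that the regularized divergence is
differentiable. This has been verified for classical Markov chains and for
quasi-free fermions \cite{MO2}, recently with several modes per site
\cite{MM}. For interacting Gibbs states they took the other way, based on the
factorization property of \cite{HMO}. It gives the existence and convexity of
the limit, but no differentiability. To our knowledge, it has remained open
whether the limit can have a kink, or a singularity of higher order.

The obstacle is that one has to raise a product of exponentials to a
non-integer power. The logarithm of such a product is not known to be the
Hamiltonian of a decaying interaction. So neither \cite{A,O} nor the results on
interactions of infinite range \cite{PP,KK,LR26} apply.
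In this paper we exclude kinks for all $\alpha\ge1/2$, and we exclude
singularities of any finite order in the strong converse regime $\alpha>1$.\\

Let $\al$ be the UHF algebra of the chain ${\mathbb Z}$ with one-site algebra
$M_d({\mathbb C})$. We write $\al_I$ for the subalgebra of $I\subset{\mathbb Z}$,
$\al_{loc}$ for the local elements and $\gamma_x$ for the translations.
Interactions are self-adjoint, translation-invariant and of finite range.
We put $H_\Phi(I)=\sum_{S\subset I}\Phi(S)$ and absorb the temperature in $\Phi$.
Each $\Phi$ has a unique KMS-state \cite{A}.

\paragraph{R\'enyi divergences}
Let $\rho_n$ and $\sigma_n$ be the density matrices on $\al_{[1,n]}$ of the
KMS-states of $\Phi$ and $\Psi$. Set
\begin{equation}\label{psi}
\psi(\alpha)=\lim_{n\to\infty}\frac1n\log\Tr
\Big(\sigma_n^{\frac{1-\alpha}{2\alpha}}\rho_n\,
\sigma_n^{\frac{1-\alpha}{2\alpha}}\Big)^\alpha .
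\end{equation}
The regularized sandwiched R\'enyi divergence is $\psi(\alpha)/(\alpha-1)$.
\begin{thm}\label{main}
For any two interactions $\Phi$ and $\Psi$, the function $\psi$ is $C^1$ on
$[1/2,\infty)$ and $C^\infty$ on $(1,\infty)$. On each compact subset of
$(1,\infty)$ we have $|\psi^{(m)}|\le C^{m+1}(m!)^2$ for all $m$.
\end{thm}

\paragraph{Products of Gibbs operators}
Theorem \ref{main} is a special case of a result on Schatten norms.
Fix interactions $\Phi_1,\dots,\Phi_p$.
For $t\in{\mathbb R}^p$, $z>0$ and a finite interval $I$, put
\begin{equation}\label{X}
Y_I=e^{t_1H_{\Phi_1}(I)}\cdots e^{t_pH_{\Phi_p}(I)},\qquad
X_I=Y_IY_I^*,\qquad Z_I=\Tr X_I^z ,
\end{equation}
and write $Z_n=Z_{[1,n]}$.
\begin{thm}\label{gen}
\begin{description}
\item[(i)] The limit $P(t,z)=\lim_n\frac1n\log Z_n$ exists and is $C^1$ on
${\mathbb R}^p\times(0,\infty)$.
\item[(ii)] On each compact subset of ${\mathbb R}^p\times(1,\infty)$ there are
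$C,\delta>0$ such that
\[
|\log Z_{n+1}-\log Z_n-P|\le Ce^{-\delta n}.
\]
\item[(iii)] $P$ is $C^\infty$ on ${\mathbb R}^p\times(1,\infty)$. On compact
subsets, its derivatives of order $m$ are bounded by $C^{m+1}(m!)^2$.
\item[(iv)] For each $t$, the function $P(t,\cdot)$ is real analytic on
$(1,\infty)$.
\end{description}
\end{thm}
This also covers the $\alpha$-$z$ divergences \cite{AD} of finite volume Gibbs
states. By (ii), chains of length $O(\log\varepsilon^{-1})$ determine
$\psi(\alpha)$, $\alpha>1$, up to $\varepsilon$. The factorization property
alone asks for length $O(\varepsilon^{-1})$.
We do not obtain higher derivatives for $\alpha\le1$, and we do not claim
that $\psi$ is analytic.

As in \cite{O}, we use Araki's expansionals to control the
product (\ref{X}). We prove a mixing estimate and read off
the regularity of the growth rate. The estimate can be stated as a
Perron--Frobenius theorem for a transfer operator similar to that of \cite{O}.
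What is new is the locality of its weight,
which now involves $X_I^z$. We prove this locality in mean square. A tensor
power argument gives equality in an operator Jensen inequality, and hence
locality without a rate. The exact locality of integer powers then upgrades it
to an exponential bound. The use of the equality case goes back to Petz
\cite{P} (see \cite{CV} for its stability). The upgrade is a geometric
resolvent iteration, as is familiar from Schr\"odinger operators.

In Section \ref{ruelle} we introduce the transfer operator and prove the
Perron--Frobenius theorem under a locality assumption.
In Section \ref{state} we construct the equilibrium state and prove
Theorem \ref{gen} (i).
The assumption is verified for $z>1$ in Section \ref{local}, and the proofs
are completed in Section \ref{smooth}.
Section \ref{sc} contains a corollary on the strong converse exponent.
The estimates on expansionals are collected in Appendix \ref{app}.

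\section{Ruelle transfer operator of fractional order}\label{ruelle}
Throughout, $(t,z)$ ranges over a compact set $\cal P$. Unless indicated, the
positive constants $C,c,\delta$ depend only on $\cal P$ and the interactions.
For numbers, positive operators or positive functionals, $A\asymp B$ means
$cB\le A\le CB$. The operator norm is $\|\cdot\|$ and the Hilbert--Schmidt norm
is $\|\cdot\|_2$.

We also need the operators $X$ obtained from (\ref{X}) by replacing each
$\Phi_j(S)$ with $\tau(S)\Phi_j(S)$, where $\tau(S)\in[0,1]$.
We call them {\it weighted}.
To {\it damp $X$ at $k$ by $s\in[0,1]$} means to multiply $\tau(S)$ by $s$ for
all $S$ that meet both $(-\infty,k]$ and $(k,\infty)$. The result is written
$X_s$, and $X_0$ is $X$ {\it cut at $k$}.
When $I$ is understood, the indices $\le k$ and $>k$ stand for
$I\cap(-\infty,k]$ and $I\cap(k,\infty)$. So $X_I$ cut at $k$ is
$X_{\le k}\otimes X_{>k}$. We set
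\[
\omega_X(Q)=\frac{\Tr QX^z}{\Tr X^z},\qquad
\langle Q,Q'\rangle_X=\omega_X(Q^*Q'),\qquad \|Q\|_X^2=\omega_X(Q^*Q).
\]
For $X=X_I$ we use the index $I$, and $\dist_I$ is the distance in the norm
$\|\cdot\|_I$. The map $\Delta_IQ=X_IQX_I^{-1}$ is a positive operator for
$\langle\cdot,\cdot\rangle_I$.

Let $b=b_I\in\al_I$ be an expression defined for all intervals and weights,
and let $b^{(r)}=b_{I\cap[k-r,k+r]}$. We say that $b$ is {\it localized at $k$}
if $\|b\|\le C$ and $\|b-b^{(r)}\|\le C_ae^{-ar}$ for every $a>0$.
The next lemma is proved in Appendix \ref{app}.
\begin{lem}\label{ar}
Let $X$ be weighted, let $X_s$ be $X$ damped at $k$, and let $\zeta$ range over
a fixed vertical strip.
\begin{description}
\item[(i)] $X_sX_{s'}^{-1}$ and $(X_sX_{s'}^{-1}-1)/(s-s')$ are localized at $k$.
Conjugation by any of the exponential factors of $X^{\pm1}$ preserves
localization.
\item[(ii)] $\|X_s^\zeta X_{s'}^{-\zeta}\|\le C$.
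\item[(iii)] $\|X^\zeta QX^{-\zeta}\|\le e^{C|J|}\|Q\|$ for intervals $J$ and
$Q\in\al_J$. If $b$ is localized, then left and right multiplication by $b$
have norm at most $C$ for $\|\cdot\|_X$. For $b-b^{(r)}$ the bound is
$C_ae^{-ar}$.
\end{description}
\end{lem}
By (ii), for real $u,v$ in a bounded set,
\begin{equation}\label{eq}
X_s^u\asymp X_0^u,\qquad \|X_s^uQX_{s'}^v\|_2\asymp\|X_0^uQX_0^v\|_2 .
\end{equation}
In particular $Z_I\asymp Z_{\le k}Z_{>k}$, and
$\omega_I\asymp\omega_{\le k}\otimes\omega_{>k}$. The norms $\|\cdot\|_{X_s}$ are
uniformly equivalent, and $\|Q\|_I\asymp\|Q\|_J$ for intervals $J\subset I$ and
$Q\in\al_J$. We use these facts without further mention.

Let $I_-,J,I_+$ be consecutive intervals with union $I$, and let
$E_J=\omega_{I_-}\otimes{\rm id}\otimes\omega_{I_+}$. If $X_I$ is cut at both
ends of $J$, then $E_J$ becomes the orthogonal projection onto $\al_J$, and it
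commutes with conjugation by the cut operator. Hence (\ref{eq}) gives
\begin{equation}\label{E}
\|\Delta_I^mE_JQ\|_I\le C\|\Delta_I^mQ\|_I\quad(|m|\le2),\qquad
\|Q-E_JQ\|_I\le C\dist_I(Q,\al_J).
\end{equation}

Let $a$ be the left end of $I$. We define the transfer operator
$L:\al_I\to\al_{>a}$ by
\[
L(Q)=\Tr_{\{a\}}(QX_I^z)\,X_{>a}^{-z}.
\]
For $p=z=1$ this is a one-sided, finite volume form of Araki's operator.
Removing all sites up to $l$ one after another gives
$L^{(l)}(Q)=\Tr_{\le l}(QX_I^z)X_{>l}^{-z}$, and
\begin{equation}\label{dual}
Z_{>l}\langle Q,L^{(l)}(g)\rangle_{>l}=Z_I\langle Q,g\rangle_I,\qquad
Q\in\al_{>l},\ g\in\al_I .
\end{equation}
Thus $Z_I/Z_{>a}$ takes the place of the leading eigenvalue.
Let $X_0$ be $X_I$ cut at $k$, and put
\begin{equation}\label{w}
w_k=\frac{Z_I}{Z_{\le k}Z_{>k}}X_0^zX_I^{-z},\qquad\text{so that}\quad
\omega_I(Qw_k)=\omega_{X_0}(Q),\quad \|Qw_k\|_I\asymp\|Q\|_I .
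\end{equation}
\begin{assum}\label{ass}
There are $C,\delta>0$ such that, for all $I,k$, $r\ge0$ and $g\in\al_{\le k}$,
\[
\dist_I(gw_k,\al_{\le k+r})\le Ce^{-\delta r}\|g\|_I .
\]
\end{assum}
\begin{thm}\label{pf}
Under Assumption \ref{ass}, there are $C,\delta>0$ such that for $l\ge k$ and
$g\in\al_{\le k}$,
\[
\|L^{(l)}(g)-\omega_I(g)L^{(l)}(1)\|_{>l}\le Ce^{-\delta(l-k)}Z_{\le l}\|g\|_I .
\]
Equivalently, for $Q\in\al_{>l}$,
\begin{equation}\label{mix}
|\omega_I(Q^*g)-\omega_I(Q^*)\omega_I(g)|\le Ce^{-\delta(l-k)}\|Q\|_I\|g\|_I .
\end{equation}
Moreover, if $a$ is the left end of $I$ and $Q\in\al_{>a+r}$, then
\begin{equation}\label{ind}
|\omega_I(Q)-\omega_{>a}(Q)|\le Ce^{-\delta r}\|Q\|.
\end{equation}
\end{thm}
We use the following renewal inequality here and in Section \ref{local}.
\begin{lem}\label{ren}
Let $f:{\mathbb Z}\to[0,1]$ satisfy $f(n)\le\sum_ja_jf(n-n_j)$ for $n\ge n_0$.
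Here $a_j\ge0$, $n_j\in{\mathbb N}$, $n_j\ge1$, $\sum_ja_j<1$, and
$\sum_ja_je^{\varepsilon n_j}<\infty$ for some $\varepsilon>0$.
Then $f$ decays exponentially.
\end{lem}
\pf Choose $\delta>0$ with $\sum_ja_je^{\delta n_j}\le1$. The bound
$f(n)\le e^{-\delta(n-n_0)}$ is trivial for $n\le n_0$ and follows for all $n$
by induction.\qed

\noindent{\it Proof of Theorem \ref{pf}}\;\;
The first two statements are equivalent by (\ref{dual}).
For $n\ge0$ let $\kappa(n)$ be the supremum of $|\langle Q,g\rangle_I|$ over
$\cal P$, $I$, $k$, and all $g\in\al_{\le k}$, $Q\in\al_{>k+n}$ with
$\|g\|_I,\|Q\|_I\le1$ and $\omega_I(Q)=0$. Put $\kappa(n)=1$ for $n<0$.

To estimate $\kappa(n)$, we may assume $\omega_I(g)=0$ and $\|g\|_I=1$.
Let $g^\circ=g-\omega_{X_0}(g)$. By (\ref{w}),
$\langle Q,g^\circ w_k\rangle_I=\omega_{X_0}(Q^*g^\circ)=0$ for all
$Q\in\al_{>k}$. That is, $g^\circ w_k$ lies in the kernel of $L^{(k)}$. Also
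\[
\langle g,g^\circ w_k\rangle_I=\|g^\circ\|_{X_0}^2\ge c\|g^\circ\|_I^2\ge c,
\qquad \|g^\circ w_k\|_I\le C.
\]
So there are constants $\varepsilon,\eta>0$ such that
$g'=g-\varepsilon g^\circ w_k$ satisfies $\|g'\|_I\le1-\eta$, while
$\langle Q,g'\rangle_I=\langle Q,g\rangle_I$.
Write $g'=\sum_{j\ge1}g_j'$, where $g_1'+\dots+g_j'$ is the orthogonal
projection of $g'$ onto $\al_{\le k+jr}$.
By Assumption \ref{ass}, $\|g_j'\|_I\le Ce^{-\delta(j-1)r}$. Therefore
\[
\kappa(n)\le(1-\eta)\kappa(n-r)+\sum_{j\ge2}Ce^{-\delta(j-1)r}\kappa(n-jr),
\qquad n\ge0.
\]
For large $r$, Lemma \ref{ren} applies and gives (\ref{mix}).

Finally, $\omega_{>a}(Q)=\omega_I(Qw_a)$ and $\omega_I(w_a)=1$. By Assumption
\ref{ass} with $g=1$, we can replace $w_a$ with an element of
$\al_{\le a+\lfloor r/2\rfloor}$, up to an exponentially small error.
Then (\ref{ind}) follows from (\ref{mix}).\qed

\section{The equilibrium state and the first derivative}\label{state}
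In this section $z>0$ is arbitrary. Let $\avg_n$ denote the average over the
$n$ intervals $J$ of length $n$ that contain $0$. We extend $\omega_J$ to $\al$
by the tracial state outside $J$.
The following lemma is proved by the usual uniqueness argument for bounded
surface energy (compare \cite{B}).
\begin{lem}\label{om}
The states $\avg_n\omega_J$ converge to a translation-invariant state $\omega$.
It satisfies $\omega|_{\al_I}\asymp\omega_I$ for all intervals $I$, and it is
mixing: $\omega(A\gamma_x(B))\to\omega(A)\omega(B)$ as $|x|\to\infty$.
It depends weak$^*$ continuously on $(t,z)$.
\end{lem}
\pf Let $\omega$ be a limit point. It is translation-invariant. Cutting $X_J$
at both ends of $I$ gives
$\omega_J\asymp\omega_I\otimes\omega_J|_{\al_{I^c}}$ for $J\supset I$. Hence
\[
\omega|_{\al_I}\asymp\omega_I,\qquad
\omega\ge c\,\omega|_{\al_I}\otimes\omega|_{\al_{I^c}} .
\]
Let $({\cal H},\pi,\Omega)$ be the GNS triple, and let $e$ be a central
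projection of $\pi(\al)''$. We can approximate $e\Omega$ by $\pi(A)\Omega$, with
$0\le A\le1$ in some $\al_I$. Since $1-e\in\pi(\al_{I^c})''$, we can approximate
$(1-e)\Omega$ by $\pi(B)\Omega$, with $0\le B\le1$ in $\al_{I^c}$.
The inequality $\omega(AB)\ge c\,\omega(A)\omega(B)$ then gives
$\omega(e)\omega(1-e)=0$. So $\omega$ is a factor state.
It is therefore mixing, and in particular extremal invariant.

If $\omega'$ is translation-invariant and $\omega'|_{\al_I}\le C\omega_I$ for all
$I$, then $\omega'\le C'\omega$, so $\omega'=\omega$. This applies to any other
limit point of $\avg_n\omega_J$. It also applies to any limit point of the
states belonging to $(t_j,z_j)\to(t,z)$.\qed

\noindent{\it Proof of Theorem \ref{gen} (i)}\;\;
The limit exists because $Z_{n+m}\asymp Z_nZ_m$. Let $K_{S,I}^j$ be the
conjugate of $\Phi_j(S)$ by the product of the first $j-1$ factors of $Y_I$.
Then
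\begin{equation}\label{der}
\partial_{t_j}\log Z_I=2z\re\sum_{S\subset I}\omega_I(K^j_{S,I}),\qquad
\partial_z\log Z_I=\omega_I(\log X_I).
\end{equation}
By Lemma \ref{ar} (i), $K^j_{S,I}$ is localized at $\min S$. As
$I\nearrow{\mathbb Z}$ it converges in norm, uniformly on $\cal P$, to some
$K_S^j$. So $\frac1n\partial_{t_j}\log Z_n$ converges boundedly to the
continuous function $2z\re\sum_{\min S=0}\omega(K^j_S)$.

By (\ref{eq}) and the operator monotonicity of the logarithm,
$\|\log X_I-\log X_{\le k}-\log X_{>k}\|\le C$. We cut $[1,n]$ into blocks of
length $m$ and average over the $m$ positions of the grid. This shows that
each limit point of $\frac1n\partial_z\log Z_n$ lies within $C/m$ of
$\frac1m\omega(\log X_{[1,m]})$. Hence $\frac1n\partial_z\log Z_n$ also converges
boundedly to a continuous function. Integrating the derivatives, we see that
$P$ is $C^1$.\qed

\section{Locality of fractional powers}\label{local}
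From now on ${\cal P}\subset{\mathbb R}^p\times(1,\infty)$.
In this section we prove the following.
\begin{thm}\label{tloc}
Assumption \ref{ass} holds uniformly on $\cal P$.
\end{thm}
For a positive operator $T$ and $\lambda>0$ we write
$R_\lambda(T)=\lambda(T+\lambda)^{-1}$. We first show that $R_\lambda(\Delta_J)$
spreads a fixed local element only a little (Lemmas \ref{tp} and \ref{bulk}).
We then make this uniform over the algebra of a half chain (Lemma \ref{fsc}),
and finally obtain an exponential rate (Lemma \ref{exp}).

Fix $(t,z)$ for the moment, and put $\theta=1/z\in(0,1)$.
For $A\in\al_{loc}$, the elements $\Delta_JA$ converge in norm as
$J\nearrow{\mathbb Z}$, by Lemma \ref{ar} (i). The limit $\Delta A$ is
multiplicative in $A$ and commutes with translations. We set
\[
q(A)=\omega(A^*\Delta A)=\lim_n\avg_n\langle A,\Delta_JA\rangle_J .
\]
Here and below, intervals that do not contain the elements in question are
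left out of the average. Their proportion tends to $0$.

By Lemma \ref{ar} (iii), right multiplication by a local $B$ is bounded on the
GNS space of $\omega$. These multiplications lie in $\pi(\al)'$, so $\Omega$ is
separating for $\pi(\al)''$. We omit $\pi$, and let $D$ be the modular operator.
Recall that $\al_{loc}\Omega$ is a core for $D^{1/2}$, and that
$\|D^{1/2}A\Omega\|^2=\omega(AA^*)$. The modular operator of $\omega_J$ is
$D_J=\Delta_J^z$. For $\mu>0$ and a state $\varphi$, let
\[
F_\varphi(A,v)=2\re\varphi(A^*v)-\varphi(vv^*)-\mu\varphi(v^*v).
\]
Completing the square, we find
\begin{gather}
e(\mu):=\langle A\Omega,(D+\mu)^{-1}A\Omega\rangle
=\sup_{v\in\al_{loc}}F_\omega(A,v),\label{var}\\
e_J(\mu):=\langle A,(D_J+\mu)^{-1}A\rangle_J
\ge F_{\omega_J}(A,v)+\mu\|(D_J+\mu)^{-1}A-v\|_J^2 .\label{varJ}
\end{gather}
We combine these formulas with
\begin{equation}\label{pow}
x^\zeta=\frac{\sin\pi\zeta}{\pi}\int_0^\infty\mu^\zeta
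\Big(\frac1\mu-\frac1{x+\mu}\Big)d\mu,\qquad 0<\re\zeta<1 .
\end{equation}
\begin{lem}\label{tp}
$\langle A\Omega,D^\theta A\Omega\rangle\le q(A)$ for all $A\in\al_{loc}$.
\end{lem}
\pf Let $B\in\al_I$, and let $\varrho$ be the density of $\omega|_{\al_I}$.
If we restrict the supremum in (\ref{var}) to $v\in\al_I$, we get the resolvent
of $v\mapsto\varrho v\varrho^{-1}$. So (\ref{pow}) yields
\[
\langle B\Omega,D^\theta B\Omega\rangle
\le\Tr B^*\varrho^\theta B\varrho^{1-\theta}
\le CZ_I^{-1}\Tr B^*X_IBX_I^{z-1}\le Cq(B).
\]
The second inequality uses $\varrho\le CX_I^z/Z_I$ and the operator monotonicity
of the powers $\theta$ and $1-\theta$. This is where $z>1$ is needed.
The third follows from (\ref{eq}), by cutting $X_J$ at both ends of $I$.
Let $\chi<\infty$ be the best constant in
$\langle B\Omega,D^\theta B\Omega\rangle\le\chi q(B)$, $B\in\al_{loc}$.

Take $B=A\gamma_x(A)$ and let $x\to\infty$. By mixing, $q(B)\to q(A)^2$.
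Let $U$ be the unitary that implements $\gamma_1$. It commutes with $D$.
For real $u$,
\[
\langle B\Omega,D^{iu}B\Omega\rangle
=\langle\gamma_x(A)\Omega,\,G\,U^xD^{iu}A\Omega\rangle,\qquad
G=A^*D^{iu}AD^{-iu}\in\al''.
\]
Approximate $D^{iu}A\Omega$ by $A'\Omega$, and then $G\Omega$ by $G'\Omega$, with
$A',G'$ local. Both errors are uniform in $x$, because the norm of right
multiplication by $\gamma_x(A')$ does not depend on $x$. Mixing now shows that
$\langle B\Omega,D^{iu}B\Omega\rangle\to\langle A\Omega,D^{iu}A\Omega\rangle^2$.
So the spectral measure of $\log D$ in $B\Omega$ converges weakly to the
convolution square of that in $A\Omega$. Therefore
\[
\langle A\Omega,D^\theta A\Omega\rangle^2
\le\liminf_{x\to\infty}\langle B\Omega,D^\theta B\Omega\rangle\le\chi q(A)^2 .
\]
Thus $\chi^2\le\chi$, that is, $\chi\le1$.\qed

\begin{lem}\label{bulk}
For $A\in\al_{loc}$ and $\varepsilon>0$ there is $r$ such that
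\[
\dist_J(R_\lambda(\Delta_J)A,\al_{[-r,r]})\le\varepsilon
\]
for all $J\supset[-r,r]$, all $\lambda>0$ and all $(t,z)\in\cal P$.
\end{lem}
\pf In this proof the constants may depend on $A$.
We first fix $(t,z)$ and $\lambda$, and treat typical intervals. Let
\[
h_n(\mu)=\avg_n\big(\mu^{-1}\omega_J(A^*A)-e_J(\mu)\big),\qquad
h(\mu)=\mu^{-1}\omega(A^*A)-e(\mu).
\]
These functions lie between $0$ and $\|A\|^2\min(\mu^{-1},\mu^{-2})$.
By (\ref{var}) and (\ref{varJ}), $\limsup_nh_n\le h$ pointwise.
By (\ref{pow}) and Lemma \ref{tp},
$\lim_n\int\mu^\theta h_n\,d\mu\ge\int\mu^\theta h\,d\mu$.
Hence $h_n\to h$ in $L^1(\mu^\theta d\mu)$. We pass to a subsequence along which
$\avg_ne_J(\mu)\to e(\mu)$ for almost every $\mu$.
For such $\mu$, insert a near maximizer $v$ of (\ref{var}) in (\ref{varJ}).
We get
\begin{equation}\label{typ}
\lim_{r\to\infty}\limsup_n\avg_n
\dist_J\big((D_J+\mu)^{-1}A,\al_{[-r,r]}\big)=0 .
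\end{equation}
By Kato's formula \cite{K}, $(x^\theta+\lambda)^{-1}=\int(x+\mu)^{-1}d\nu(\mu)$,
where $\nu$ is positive and absolutely continuous, and
$\int\mu^{-1}d\nu=\lambda^{-1}$. Since $\Delta_J=D_J^\theta$, dominated
convergence shows that (\ref{typ}) also holds with
$u_J=(\Delta_J+\lambda)^{-1}A$ in place of $(D_J+\mu)^{-1}A$.
So for each $\eta\in(0,1)$ there is $r$ with the following property:
any given interval is contained in some $J$ with
$\dist_J(u_J,\al_{[-r,r]})<\eta$.

Next we pass to all large intervals. For such a $J$ let $u=E_{[-r,r]}u_J$.
We have $\|\Delta_J^2u_J\|_J\le\|\Delta_JA\|_J\le C$. By (\ref{E}),
$\|u_J-u\|_J\le C\eta$ and $\|\Delta_J^2(u_J-u)\|_J\le C$. Hence
$\|\Delta_J(u_J-u)\|_J\le C\sqrt\eta$, and
\[
\|A-(\Delta_J+\lambda)u\|_J\le C(1+\lambda)\sqrt\eta .
\]
The operator norm of $u$ is bounded in terms of $r$, $\lambda$ and $A$ only.
So we can choose an interval $I$, before choosing $J\supset I$, such that
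$\|\Delta_{J'}u-\Delta_Iu\|\le\eta$ for all $J'\supset I$, uniformly on $\cal P$.
Given $\varepsilon'>0$, we thus obtain, for small $\eta$, a local $u$ and an
interval $I$ with
\[
\|A-(\Delta_I+\lambda)u\|_I<\varepsilon',\qquad
\sup_{\cal P}\sup_{J'\supset I}\|\Delta_{J'}u-\Delta_Iu\|<\varepsilon' .
\]
As $I$ and $u$ are fixed, the first inequality persists in a neighborhood of
$(t,z,\lambda)$. In this neighborhood, for every $J'\supset I$,
\[
\|R_\lambda(\Delta_{J'})A-\lambda u\|_{J'}
\le\|A-(\Delta_{J'}+\lambda)u\|_{J'}\le C\varepsilon' .
\]
By compactness, the lemma holds for $\lambda$ in any compact subset of
$(0,\infty)$. For the remaining $\lambda$ we use
$\|R_\lambda(\Delta_J)A\|_J\le\lambda\|\Delta_J^{-1}A\|_J\le C\lambda$ and
$\|R_\lambda(\Delta_J)A-A\|_J\le C/\lambda$.\qed

For two weighted operators $X',X$ on the same interval, let
$T_{X',X}Q=X'QX^{-1}$. This operator is positive for
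$\langle\cdot,\cdot\rangle_X$. We call $T=T_{X',X_I}$ {\it admissible at $k$} if
$X'$ is either $X_I$, or $X_I$ cut at a point $k_0\le k$. For $n\ge0$ define
\[
\vartheta(n)=\sup\,\dist_I(R_\lambda(T)g,\al_{\le k+n}).
\]
The supremum runs over ${\cal P},I,k,\lambda$, all $T$ admissible at $k$, and
all $g\in\al_{\le k}$ with $\|g\|_I\le1$. Put $\vartheta(n)=1$ for $n<0$.
\begin{lem}\label{fsc}
$\vartheta(n)\to0$ as $n\to\infty$.
\end{lem}
\pf Consider a family of Hilbert spaces, each with subspaces
$V_0\subset V_1\subset\cdots$. Call a uniformly bounded family of operators $S$
{\it tame} if, for each $r$, we have $\dist(Sg,V_{r'})\to0$ as $r'\to\infty$,
uniformly over the family and over unit vectors $g\in V_r$.
The tame families form a unital algebra, closed in the supremum norm.
It does not change if we pass to uniformly equivalent Hilbert norms.
Below, $\lambda$ and $(t,z)\in\cal P$ are always among the indices of the family.

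{\it Damping preserves tameness.}
Let the spaces be $\al_I$, with $V_r=\al_{I\cap[k-r,k+r]}$ or
$V_r=\al_{\le k+r}$. Let $T_s=T_{X'_s,X_s}$, where both operators are damped at
$k$. Then $T_s=MT_{s'}$, where
\[
MQ=m'Qm^{-1},\qquad m'=X'_s(X'_{s'})^{-1},\qquad m=X_sX_{s'}^{-1}.
\]
By Lemma \ref{ar}, $M$ is tame and $\|M-1\|\le C|s-s'|$. Moreover
$\|R_\lambda(T_s)\|\le C$, and
\[
R_\lambda(T_s)=R_\lambda(T_{s'})\big[1+(M-1)(1-R_\lambda(T_{s'}))\big]^{-1}.
\]
For $|s-s'|\le c$ the Neumann series converges uniformly. Hence, if
$R_\lambda(T_s)$ is tame for one $s\in[0,1]$, it is tame for all $s$.

{\it The half chain.}
Take $I=[-n,n]$, $k=0$ and $V_r=\al_{I\cap[-r,r]}$. Apply Lemma \ref{bulk} to a
basis of $\al_{[-r,r]}$. Since $V_{r'}=\al_I$ for $n\le r'$, we see that
$R_\lambda(\Delta_I)$ is tame. So
$R_\lambda(\Delta_{[-n,0]}\otimes\Delta_{[1,n]})$ is tame. On $\al_{[1,n]}$ it
coincides with $R_\lambda(\Delta_{[1,n]})$. Applying
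$\omega_{[-n,0]}\otimes{\rm id}$ to the approximants, we conclude that
$R_\lambda(\Delta_{[1,n]})$ is tame for $V_r=\al_{[1,\min(r,n)]}$.

{\it An arbitrary left part.}
Let $T$ be admissible at $k$, and let $V_r=\al_{\le k+r}$. Cutting at $k$ turns
$T$ into $T_0=T_{\le k}\otimes\Delta_{>k}$, with $T_{\le k}$ positive, and the
inner product into a product. On the eigenspace of $T_{\le k}$ with eigenvalue
$y$, the operator $R_\lambda(T_0)$ acts as $R_{\lambda/y}(\Delta_{>k})$. The
half chain estimate is uniform in $\lambda$, so $R_\lambda(T_0)$ is tame.
Hence $R_\lambda(T)$ is tame, and the lemma is the statement for $V_0$.\qed

\begin{lem}\label{exp}
$\vartheta(n)\le Ce^{-\delta n}$.
\end{lem}
\pf Let $T$ be admissible at $k$, and let $g\in\al_{\le k}$, $\|g\|_I\le1$.
Let $\tilde T$ be obtained by cutting both $X'$ and $X_I$ at $k+2r$.
Then $T=M\tilde T$ with $MQ=m'Qm^{-1}$, where $m$ and $m'$ are localized at
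$k+2r$. The resolvent identity reads
\begin{equation}\label{res}
R_\lambda(T)g=R_\lambda(\tilde T)g-R_\lambda(T)g',\qquad
g'=(M-1)v,\quad v=g-R_\lambda(\tilde T)g .
\end{equation}
On $\al_{\le k+2r}$, the operator $\tilde T$ acts as an admissible operator of
the shorter interval. So $R_\lambda(\tilde T)g$ and $v$ lie in $\al_{\le k+2r}$,
and there is $v_0\in\al_{\le k+r}$ with $\|v-v_0\|_I\le C\vartheta(r)$.

The approximants $m^{(r-1)}$ and $m'^{(r-1)}$ are equal, since they do not see a
cut at $k_0\le k$. They commute with $v_0$. Therefore
\[
(M-1)v_0=(m'-m^{(r-1)})v_0m^{-1}+v_0(m^{(r-1)}-m)m^{-1}.
\]
Lemma \ref{ar} (iii) gives
\[
\|g'\|_I\le C(\vartheta(r)+e^{-r}),\qquad
\dist_I(g',\al_{\le k+2r+\ell})\le Ce^{-\ell}.
\]
Decompose $g'$ by the orthogonal projections onto $\al_{\le k+(j+2)r}$, $j\ge1$.
Since $T$ is admissible at every point to the right of $k$, (\ref{res}) yields,
for $n\ge2r$,
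\[
\vartheta(n)\le C(\vartheta(r)+e^{-r})\,\vartheta(n-3r)
+\sum_{j\ge2}Ce^{-(j-1)r}\,\vartheta(n-(j+2)r).
\]
The constant $C$ does not depend on $r$. By Lemma \ref{fsc}, Lemma \ref{ren}
applies for large $r$.\qed

\noindent{\it Proof of Theorem \ref{tloc}}\;\;
Let $X_0$ be $X_I$ cut at $k$. Put $T=T_{X_0,X_I}$, $T_0=T_{X_0,X_0}$ and
$E=E_{\le k+r}$. The operator $T_0$ leaves $\al_{\le k}$ invariant.
Write $g=\sum_{j\in{\mathbb Z}}g_j$, where $g_j\in\al_{\le k}$ lies in the
spectral subspace $e^j\le T_0<e^{j+1}$. Then
$\sum_j\|g_j\|_I^2\le C\|g\|_I^2$.

Fix $j$, and let $h=T_0^{-z}g_j\in\al_{\le k}$. Then
$T^zh=g_jX_0^zX_I^{-z}$ and $\|h\|_I\asymp e^{-jz}\|g_j\|_I$.
Consider the entire function
\[
G(\zeta)=e^{-j\zeta}(1-E)T^\zeta h .
\]
By (\ref{eq}) and (\ref{E}), $\|G(\zeta)\|_I\le C\|h\|_I$ for
$\frac12\le\re\zeta\le z+1$. By Lemma \ref{exp} and the bound
$\|Th\|_I\le Ce^j\|h\|_I$,
\[
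\|(1-E)(1-R_\lambda(T))h\|_I\le C\min(e^{-\delta r},e^j/\lambda)\|h\|_I .
\]
Inserting this in (\ref{pow}), we get
$\|G(\frac12+iy)\|_I\le Ce^{\pi|y|}e^{-\delta r/2}\|h\|_I$.
We apply the three lines theorem to $e^{\zeta^2}G(\zeta)$ and evaluate at
$\zeta=z$. With a new $\delta>0$, the element $\xi_j=(1-E)(g_jw_k)$ satisfies
\[
\|\xi_j\|_I\le Ce^{-\delta r}\|g_j\|_I .
\]

It remains to sum over $j$. By (\ref{E}) and (\ref{eq}),
$\|\Delta_I^{\pm1}\xi_j\|_I\le Ce^{\pm j}\|g_j\|_I$. For $j\le l$ this gives
\[
|\langle\xi_j,\xi_l\rangle_I|
=|\langle\Delta_I\xi_j,\Delta_I^{-1}\xi_l\rangle_I|
\le Ce^{-(l-j)}\|g_j\|_I\|g_l\|_I .
\]
Taking the geometric mean of the two estimates, we obtain
\[
\|(1-E)(gw_k)\|_I^2\le Ce^{-\delta r}\sum_{j,l}e^{-|j-l|/2}\|g_j\|_I\|g_l\|_I
\le Ce^{-\delta r}\|g\|_I^2 .
\]
This is Assumption \ref{ass}.\qed

\section{Smoothness of the R\'enyi divergence}\label{smooth}
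Put
\[
d_n=\log Z_{n+1}-2\log Z_n+\log Z_{n-1}.
\]

\noindent{\it Proof of Theorem \ref{gen} (ii)}\;\;
We enlarge $\cal P$ so that it contains $(st,z)$, $0\le s\le1$, together with
$(t,z)$. By Theorems \ref{pf} and \ref{tloc}, (\ref{ind}) holds uniformly on
$\cal P$. The same theorems for the reflected interactions give (\ref{ind}) at
the right end of the interval.

By translation invariance,
\[
d_n=\log Z_{[1,n+1]}-\log Z_{[2,n+1]}-\log Z_{[1,n]}+\log Z_{[2,n]}.
\]
We differentiate in $t_j$ using (\ref{der}). Each $K^j_{S,I}$ may be replaced by
its approximant of radius $\lfloor n/4\rfloor$, with an exponentially small
error. If $\min S\ge n/2$, we pair intervals that differ at the left end and
use (\ref{ind}). If $\min S<n/2$, we pair intervals that differ at the right
end. It follows that $|\partial_{t_j}d_n|\le Cne^{-\delta n}$.
Since $d_n=0$ at $t=0$, we get, with a smaller $\delta$,
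\begin{equation}\label{dn}
|d_n|\le Ce^{-\delta n}\quad\text{on }{\cal P}.
\end{equation}
Hence $\log Z_{n+1}-\log Z_n$ converges exponentially fast, and its limit is $P$.\qed

\noindent{\it Proof of Theorem \ref{gen} (iii)}\;\;
Let $(t^0,z^0)$ lie in a compact subset of the interior of $\cal P$.
Let $X^0$ and $Z^0$ be the values of $X_{[1,n]}$ and $Z_n$ at this point.
As a product of $2p$ exponentials, $X_{[1,n]}$ is entire in $t$.
Let $(t,z)$ be complex, within distance $c/n$ of $(t^0,z^0)$.
By Lemma \ref{ar} (i), the conjugates of $H_{\Phi_j}([1,n])$ by partial products
of $X^0$ have norm at most $Cn$. So for small $c$,
\[
X_{[1,n]}=NX^0N',\qquad\|N-1\|,\ \|N'-1\|\le1/4 .
\]
This matrix is similar to $X^0N'N$, and $\|N'N-1\|<1$. It has no eigenvalue
$-y\le0$. Indeed, $N'Nv=-y(X^0)^{-1}v$ with $v\neq0$ would contradict
$\re\langle v,N'Nv\rangle>0$. So $Z_n$, defined with the principal branch of
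the power, is holomorphic on this ball. Weyl's inequality between eigenvalues
and singular values, together with $\|\log X^0\|\le Cn$, gives $|Z_n|\le CZ^0$.
After decreasing $c$, the Schwarz lemma gives $|Z_n/Z^0-1|\le1/2$.

Thus $d_n$ is holomorphic and bounded by $C$ on a complex ball of radius $c/n$.
On the real points of the ball it satisfies (\ref{dn}). Restrict $d_n$ to a
complex line through $(t^0,z^0)$ with real direction. By the two constants
theorem, $|d_n|\le Ce^{-\delta'n}$ on the disc of radius $c/2n$, for some
$\delta'>0$. Cauchy's estimate and polarization bound all derivatives of $d_n$
of order $m$ at $(t^0,z^0)$ by $C\,m!\,(Cn)^me^{-\delta'n}$.
The claim follows by summing in $P=\log Z_2-\log Z_1+\sum_{n\ge2}d_n$.\qed

\noindent{\it Proof of Theorem \ref{gen} (iv)}\;\;
We deduce analyticity from exponential convergence, in the spirit of
\cite{Ot}. Fix $t$ and $z^0>1$. The function $W_n(z)=Z_n(z)e^{-nP(t,z^0)}$ is
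entire. It satisfies $W_n(z^0)\asymp1$ and $|W_n(z)|\le Ce^{Cn|z-z^0|}$.
On the disc $|z-z^0|\le\eta$, the function $F_n=W_{n+1}W_{n-1}-W_n^2$ is bounded by
$Ce^{C\eta n}$. On the real diameter it is bounded by $Ce^{(C\eta-\delta)n}$, by
(\ref{dn}). For small $\eta$, the two constants theorem gives
$|F_n|\le Ce^{-\delta'n}$ for $|z-z^0|\le\eta/2$.

Let $r_n=W_{n+1}/W_n$, so that $r_n-r_{n-1}=F_n/(W_nW_{n-1})$ and $r_n(z^0)\to1$.
Choose $\varepsilon\in(0,1)$ with $(1-\varepsilon)^2>e^{-\delta'/2}$.
For large $n_0$, choose a smaller disc around $z^0$ on which
$|r_{n_0}-1|<\varepsilon/2$ and $|W_{n_0}|\ge c$, with $c$ independent of $n_0$.
As long as $|r_l-1|<\varepsilon$ for $n_0\le l<n$, we have
$|W_n|\ge c(1-\varepsilon)^{n-n_0}$, and hence
$|r_n-r_{n-1}|\le Ce^{-\delta'n/2}$. If $n_0$ is large, these increments sum to
less than $\varepsilon/2$, and the induction continues for all $n$.
So $r_n$ converges uniformly to a holomorphic function without zeros.
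For real $z$ the limit is $e^{P(t,z)-P(t,z^0)}$.\qed

\noindent{\it Proof of Theorem \ref{main}}\;\;
The restriction of a KMS-state to $[1,n]$ is bounded above and below by
constant multiples of the local Gibbs state, uniformly in $n$ \cite{LRB}.
Let $u=(1-\alpha)/\alpha$, so that $|u|\le1$ for $\alpha\ge1/2$. We have
\[
\Tr(\sigma^{u/2}\rho\,\sigma^{u/2})^\alpha
=\Tr(\rho^{1/2}\sigma^u\rho^{1/2})^\alpha .
\]
The left side is monotone in $\rho$. The right side is monotone in $\sigma^u$,
and $\sigma\asymp\sigma'$ implies $\sigma^u\asymp\sigma'^u$.
So we may use the local Gibbs states in (\ref{psi}).
With $p=2$, $\Phi_1=\Psi$ and $\Phi_2=\Phi$, we obtain
\[
\psi(\alpha)=P\Big(\Big(\frac{\alpha-1}{2\alpha},-\frac12\Big),\alpha\Big)
-\alpha\,p_\Phi-(1-\alpha)\,p_\Psi ,
\]
where $p_\Phi=\lim_n\frac1n\log\Tr e^{-H_\Phi([1,n])}$.
The theorem follows from Theorem \ref{gen} (i) and (iii), since the derivative
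bounds in (iii) are preserved under composition with an analytic map.\qed

\section{The strong converse exponent}\label{sc}
For $r>0$, let ${\rm sc}(r)$ be the infimum of those $R$ for which there are
tests $0\le T_n\le1$ in $\al_{[1,n]}$ with
\[
\limsup_n\frac1n\log\Tr\sigma_nT_n\le-r,\qquad
\liminf_n\frac1n\log\Tr\rho_nT_n\ge-R .
\]
It is shown in \cite{MO1,MO2} that $\psi$ is convex on $(1,\infty)$ and that,
for the states considered here,
\begin{equation}\label{hoe}
{\rm sc}(r)=\sup_{\alpha>1}\frac{(\alpha-1)r-\psi(\alpha)}{\alpha}.
\end{equation}
A kink of $\psi$ would produce a linear piece of this curve.
Theorem \ref{main} rules this out.
The function $r(\alpha)=\alpha\psi'(\alpha)-\psi(\alpha)$ is smooth and
non-decreasing on $(1,\infty)$. Let $r_-$ and $r_+$ be its limits at $1$ and
$\infty$.
\begin{cor}
For every $\alpha>1$ with $r(\alpha)>0$,
\[
{\rm sc}(r(\alpha))=(\alpha-1)\psi'(\alpha)-\psi(\alpha).
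\]
The exponent is strictly convex on $(r_-,r_+)$. It is $C^\infty$ near
$r(\alpha)$ whenever $\psi''(\alpha)>0$.
\end{cor}
\pf The derivative in $\alpha$ of the expression in (\ref{hoe}) is
$(r-r(\alpha))/\alpha^2$. So $\alpha$ is a maximizer exactly when $r=r(\alpha)$,
which gives the formula. Suppose that ${\rm sc}$ is affine on a subinterval of
$(r_-,r_+)$. A maximizer for its midpoint is then a maximizer for all its
points, which is impossible. The last statement follows from
$r'(\alpha)=\alpha\psi''(\alpha)$ and the inverse function theorem.\qed

\appendix
\section{Estimates on expansionals}\label{app}
We use Araki's estimate on complex time evolution \cite[Theorem 4.2]{A}; see
also \cite[Section 2.3]{PP}, where translation invariance is not assumed.
Let $H$ be the Hamiltonian, on a finite interval, of an interaction with
bounded range and uniformly bounded terms. Let $Q\in\al_J$ for an interval $J$,
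and let $H^{(\ell)}$ be the part of $H$ supported within distance $\ell$ of $J$.
Then, for $u$ in a bounded subset of $\mathbb C$ and every $a>0$,
\begin{equation}\label{araki}
\begin{gathered}
\|e^{uH}Qe^{-uH}\|\le e^{C|J|}\|Q\|,\\
\|e^{uH}Qe^{-uH}-e^{uH^{(\ell)}}Qe^{-uH^{(\ell)}}\|
\le C_ae^{C|J|-a\ell}\|Q\|.
\end{gathered}
\end{equation}
The constants depend only on the range, the bound on the terms and the bound
on $u$.\medskip

\noindent{\it Proof of Lemma \ref{ar}}\;\;
Products of localized elements are localized. A localized $b$ is the sum of the
increments $b^{(r)}-b^{(r-1)}\in\al_{[k-r,k+r]}$, whose norms decay faster than
any exponential. Applying (\ref{araki}) to each increment shows that
$e^{uH}be^{-uH}$ is localized.

Let $V$ be a bounded sum of terms that cross $k$. The Dyson series of
$e^{H+sV}e^{-H}$ consists of ordered integrals of products of the elements
$se^{uH}Ve^{-uH}$, $0\le u\le1$. Hence $e^{H+sV}e^{-H}$ and
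$(e^{H+sV}e^{-H}-1)/s$ are localized.
For $m\in{\mathbb Z}$, write $X_s^m=F_1'\cdots F_N'$ and $X_{s'}^m=F_1\cdots F_N$
as products of exponentials, and let $b_j=F_j'F_j^{-1}$. Then
\[
X_s^mX_{s'}^{-m}=b_1\,(F_1b_2F_1^{-1})\,(F_1F_2b_3F_2^{-1}F_1^{-1})\cdots .
\]
This proves (i). It also proves (ii) for integer $\zeta$.

For $Q\in\al_J$, (\ref{araki}) expresses $e^{uH}Qe^{-uH}$ as a sum of elements
supported within distance $\ell$ of $J$, of norm at most
$C_ae^{C|J|-a\ell}\|Q\|$. Iterating, we get the first bound in (iii) for integer
$\zeta$. The norms in (ii) and (iii) depend only on $\re\zeta$, so the three
lines theorem extends both bounds to strips.

Finally, left multiplication by $b$ has norm $\|b\|$ for $\|\cdot\|_X$, and right
multiplication has norm $\|X^{-z/2}bX^{z/2}\|$. We apply the first bound in
(iii) to the increments of $b$ and sum.\qed

\begin{thebibliography}{99}
\bibitem{A} H. Araki, Gibbs states of a one dimensional quantum lattice,
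Commun. Math. Phys. {\bf 14} (1969) 120--157.
\bibitem{AD} K.M.R. Audenaert, N. Datta, $\alpha$-$z$-R\'enyi relative entropies,
J. Math. Phys. {\bf 56} (2015) 022202.
\bibitem{B} R. Bowen, Some systems with unique equilibrium states,
Math. Systems Theory {\bf 8} (1974) 193--202.
\bibitem{CV} E.A. Carlen, A. Vershynina, Recovery map stability for the data
processing inequality, J. Phys. A {\bf 53} (2020) 035204.
\bibitem{HMO} F. Hiai, M. Mosonyi, T. Ogawa, Large deviations and Chernoff bound
for certain correlated states on a spin chain,
J. Math. Phys. {\bf 48} (2007) 123301.
\bibitem{K} T. Kato, Note on fractional powers of linear operators,
Proc. Japan Acad. {\bf 36} (1960) 94--96.
\bibitem{KK} Y. Kimura, T. Kuwahara, Clustering theorem in 1D long-range
interacting systems at arbitrary temperatures, arXiv:2403.11431.
\bibitem{LRB} M. Lenci, L. Rey-Bellet, Large deviations in quantum lattice
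systems: one-phase region, J. Stat. Phys. {\bf 119} (2005) 715--746.
\bibitem{M} T. Matsui, On non-commutative Ruelle transfer operator,
Rev. Math. Phys. {\bf 13} (2001) 1183--1201.
\bibitem{MM} M. Mosonyi, G. Mar\'oti-Zareczky, R\'enyi divergences and binary
state discrimination error exponents for fermionic quasi-free states,
arXiv:2605.31379.
\bibitem{MO1} M. Mosonyi, T. Ogawa, Quantum hypothesis testing and the
operational interpretation of the quantum R\'enyi relative entropies,
Commun. Math. Phys. {\bf 334} (2015) 1617--1648.
\bibitem{MO2} M. Mosonyi, T. Ogawa, Two approaches to obtain the strong converse
exponent of quantum hypothesis testing for general sequences of quantum states,
IEEE Trans. Inform. Theory {\bf 61} (2015) 6975--6994.
\bibitem{ML} M. M\"uller-Lennert, F. Dupuis, O. Szehr, S. Fehr, M. Tomamichel,
On quantum R\'enyi entropies: a new generalization and some properties,
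J. Math. Phys. {\bf 54} (2013) 122203.
\bibitem{O} Y. Ogata, Large deviations in quantum spin chains,
Commun. Math. Phys. {\bf 296} (2010) 35--68.
\bibitem{Ot} S. Ott, Weak mixing and analyticity of the pressure in the Ising
model, Commun. Math. Phys. {\bf 377} (2020) 675--696.
\bibitem{PP} D. P\'erez-Garc\'ia, A. P\'erez-Hern\'andez, Locality estimates for
complex time evolution in 1D, Commun. Math. Phys. {\bf 399} (2023) 929--970.
\bibitem{P} D. Petz, Sufficient subalgebras and the relative entropy of states
of a von Neumann algebra, Commun. Math. Phys. {\bf 105} (1986) 123--131.
\bibitem{WWY} M.M. Wilde, A. Winter, D. Yang, Strong converse for the classical
capacity of entanglement-breaking and Hadamard channels via a sandwiched R\'enyi
relative entropy, Commun. Math. Phys. {\bf 331} (2014) 593--622.
\bibitem{LR26} Statistical mechanics of one-dimensional long range quantum
systems: complex time evolution and transfer operators, arXiv:2612.13803.
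\end{thebibliography}
\end{document}
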